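\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\numberwithin{equation}{section}

\title{On covariance expansions and Hoeffding's kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the matrix-covariance expansion of Ernst,
  Reinert and Swan, with the same weights and the same remainder, for
  continuous and discrete targets and any admissible sequence of test
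  functions. The $k$th term and the two neighbouring remainders turn
  out to be integrals against a single symmetric kernel, a higher
  order version of Hoeffding's. The theorem then follows by expanding
  a square. The same kernel gives a two-term product formula for all
  the weights.
\end{abstract}

\section{Introduction}

If $N$ is standard normal and $g$ is smooth, then
\begin{equation}\label{eq:gauss}
  \Var[g(N)]=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\E\big[g^{(k)}(N)^2\big]
\end{equation}
provided that the terms are finite and tend to zero. The partial sums
are alternately upper and lower bounds, the first being Chernoff's
\cite{C81}. Houdr\'e and Kagan \cite{HK95} derive \eqref{eq:gauss}
from Hermite polynomials, and Ledoux \cite{Le95} from the
Ornstein--Uhlenbeck semigroup.

Earlier, Papathanasiou \cite{Pa88} had obtained such alternating
bounds for general densities, using the iterated Cauchy--Schwarz
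identity of Mohr and Noll \cite{MN52}. The lattice analogue is due to
Afendras, Papadatos and Papathanasiou \cite{APP07}. Ernst, Reinert and
Swan \cite[Theorem~2.5]{ERS} cover both cases in one matrix
identity. At each order they allow a free test function, as Klaassen
\cite{K85} does at first order, and on the lattice a free choice of
forward or backward difference. Their theorem is the subject of this
paper. All numbering and comparisons refer to the arXiv version of
\cite{ERS}.

\medskip
\noindent\textbf{Notation:} As in \cite{ERS}, $\Delta^0g=g'$ and
$\Delta^{\ell}g(x)=(g(x+\ell)-g(x))/\ell$ for $\ell=\pm1$. A column
vector $z$ has Euclidean norm $|z|$, and $z^{\otimes2}=zz^\top$. We
write $s\wedge t$ and $s\vee t$ for the minimum and maximum, and take
$0\cdot\infty=0$.
\medskip

The expansion has the form
\[
  \Cov[\f(X)]=T_1-T_2+\dots+(-1)^{n-1}T_n+(-1)^nR_n,
\]
where $T_k$ is a weighted second moment of a $k$th generalized
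derivative $\f_k$ of $\f$, and $R_n$ is an expectation over $2n+2$
copies of $X$. The only proof we know is that of \cite{ERS}. It first
establishes a matrix Lagrange identity on intervals, using a calculus
of generalized indicators. It then runs an induction in which the
remainder is conditioned on two of its variables, the integrand is
split by square roots of the derivative of the test function, the
Lagrange identity is applied, and the pieces are reassembled.

In the present paper we average out the earlier variables first. This
leaves a symmetric function $K_k(s,t)$ of two variables. For scalar
$f$, the definitions of the three quantities then read
\begin{gather*}
  T_k=\iint f_k(s)^2\,K_k,\qquad
  R_{k-1}=\iint f_k(s)f_k(t)\,K_k,\\
  R_k=\frac12\iint\big(f_k(t)-f_k(s)\big)^2K_k .
\end{gather*}
Hence $T_k=R_{k-1}+R_k$, and the alternating sum telescopes. The
argument uses only Fubini's theorem and the fundamental theorem of
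calculus. It needs no Lagrange lemma, indicator calculus, square roots
or conditional expectations, and the first order needs no separate
treatment. It also shows that finiteness of the $T_k$ is the only
integrability condition required.

The relation $T_k=R_{k-1}+R_k$ is the difference of two consecutive
cases of the theorem, and it is the induction step of \cite{ERS}. What
we simplify is its derivation. Expanding a square against a symmetric
kernel is the standard computation for Dirichlet forms; for a product
kernel it is also how Lagrange's identity is proved. Up to the test
function, $K_1$ is Hoeffding's covariance kernel \cite{H40}. Saumard
\cite{S18} expressed the Stein kernel through its marginal and deduced
the first order bound $\Var[f(X)]\le T_1$ for the identity test
function; see \cite{ERSfirst,GS21} for general test functions.
Bonnefont, Hillion and Saumard \cite{BHS23} use weighted Hoeffding
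kernels as densities on the plane. Our contribution is the observation
that every remainder in \cite{ERS} has a kernel of this type, which
also represents the next term and the next remainder.

Section~\ref{sec:exp} introduces the kernel and states the
expansion. Section~\ref{sec:weights}, which is not needed for the main
theorem, computes the weights from the kernel. The proofs are
collected in the Appendix; they use no result from the works cited
above.

\section{Matrix-covariance expansions}\label{sec:exp}

Let $X$ have density $p$ with respect to a measure $\mu$, and let
$X_1,X_2,\dots$ be independent copies of $X$.

\medskip
\noindent\textbf{Assumption A.} Either $\mu$ is counting measure on
$\mathbb{Z}$ and $\cS=\{p>0\}$ consists of consecutive integers (the
\emph{discrete case}), or $\mu$ is Lebesgue measure and, after
changing $p$ on a null set, $\cS=\{p>0\}$ is an open interval (the
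\emph{continuous case}). The set $\cS$ may be unbounded.
\medskip

All integrals are over $\cS$, and $\mathrm{d}x$ stands for
$\mu(\mathrm{d}x)$. Take $\ell_k=0$ for all $k\ge1$ in the continuous
case, and any $\ell_k\in\{-1,1\}$ in the discrete case. Put
$D_k=\Delta^{-\ell_k}$ and
\[
  a_k=\I[\ell_k=1],\qquad b_k=\I[\ell_k=-1],\qquad
  \chi_k(u,x,v)=\I[u+a_k\le x\le v-b_k].
\]
In the continuous case, every function to which $D_k$ is applied is
understood to be locally absolutely continuous on $\cS$. The
fundamental theorem of calculus, or a telescoping sum, gives
\begin{equation}\label{eq:ftc}
  g(v)-g(u)=\int\chi_k(u,x,v)\,D_kg(x)\dd x
  \qquad\text{for $u<v$ in $\cS$}.
\end{equation}

Fix test functions $h_k$ with $\mathbb{P}[D_kh_k(X)>0]=1$. For an
$\R^r$-valued function $\f$ let
\[
  \f_0=\f,\qquad \f_k=\frac{D_k\f_{k-1}}{D_kh_k}\quad\text{on }\cS.
\]
At an endpoint of a discrete support, $D_k\f_{k-1}$ may involve a
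value outside $\cS$. This value can be chosen freely, since it does
not enter \eqref{eq:ftc}. For $k\ge0$ set
\begin{equation}\label{eq:M}
\begin{split}
  M_k=\I[X_{2k+1}<X_{2k+2}]
  &\prod_{i=1}^k\I[X_{2i-1}+a_i\le X_{2i+1}]\,
     \frac{D_ih_i(X_{2i+1})}{p(X_{2i+1})}\\
  \times&\prod_{i=1}^k\I[X_{2i+2}\le X_{2i}-b_i]\,
     \frac{D_ih_i(X_{2i+2})}{p(X_{2i+2})},
\end{split}
\end{equation}
so that $M_0=\I[X_1<X_2]$. The weights and terms (for $k\ge1$) and the
remainders (for $k\ge0$) are
\begin{align}
  \Gamma_k(x)&=\frac1{p(x)}\,
   \E\Big[\big(h_k(X_{2k})-h_k(X_{2k-1})\big)\,
   \chi_k(X_{2k-1},x,X_{2k})\,M_{k-1}\Big],\label{eq:Gamma}\\
  T_k&=\E\bigg[\big(D_k\f_{k-1}(X)\big)^{\otimes2}\,
   \frac{\Gamma_k(X)}{D_kh_k(X)}\bigg],\label{eq:T}\\
  R_k&=\E\Big[\big(\f_k(X_{2k+2})-\f_k(X_{2k+1})\big)^{\otimes2}M_k\Big].
   \label{eq:R}
\end{align}
By \eqref{eq:ftc}, $\Gamma_k$ takes values in $[0,\infty]$. We say
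that $T_k$ or $R_k$ \emph{exists} if its entries converge absolutely.

These are exactly the quantities of \cite[Theorem~2.5]{ERS}. In the
notation used there, $\chi_k(u,x,v)/p(x)=\Phi_p^{\ell_k}(u,x,v)$ and,
almost surely for $k\ge1$,
\[
  M_k=\Phi_k^{\pmb\ell}(X_1,\dots,X_{2k+1},X_{2k+2},\dots,X_2)
  \prod_{i=1}^k\Delta^{-\ell_i}h_i(X_{2i+1},X_{2i+2}).
\]
Thus $\Gamma_k=\Gamma_k^{\pmb\ell}\mathbf h$ and
$R_k=R_k^{\pmb\ell}(\mathbf h)$. Using $M_0$ in place of
$\Phi_0^{\pmb\ell}=1$ does not change $\Gamma_1$, whose integrand
already vanishes unless $X_1<X_2$.

\subsection{A higher order Hoeffding kernel}

For $k\ge1$ define
\begin{equation}\label{eq:K}
  K_k(s,t)=\E\big[M_{k-1}\,w_k(s)\,w_k(t)\big],
  \qquad w_k(x)=\chi_k(X_{2k-1},x,X_{2k})\,D_kh_k(x).
\end{equation}
This kernel is symmetric, with values in $[0,\infty]$. In the
continuous case with $h_1(x)=x$, we have
$K_1(s,t)=\mathbb{P}[X\le s\wedge t]\,\mathbb{P}[X\ge s\vee t]$, which
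is Hoeffding's kernel.

\begin{lma}\label{lma:kernel}
  Let $k\ge1$. If $T_k$ exists, then so do $R_{k-1}$ and $R_k$, and
  \begin{align}
    T_k&=\iint\f_k(s)^{\otimes2}\,K_k(s,t)\dd s\dd t,\label{eq:one}\\
    R_{k-1}&=\iint\f_k(s)\f_k(t)^\top K_k(s,t)\dd s\dd t,\label{eq:two}\\
    R_k&=\frac12\iint\big(\f_k(t)-\f_k(s)\big)^{\otimes2}K_k(s,t)\dd s\dd t,
    \label{eq:three}
  \end{align}
  all three integrals being absolutely convergent.
\end{lma}

\subsection{The expansion of Ernst, Reinert and Swan}

\begin{thm}[{\cite[Theorem 2.5]{ERS}}]\label{thm:main}
  Let Assumption A hold, let $(\ell_k)$, $(h_k)$ and $\f$ be as above,
  and let $n\ge1$. If $T_1,\dots,T_n$ exist, then $\f(X)$ is square
  integrable, $R_n$ exists and is non-negative definite, and
  \begin{equation}\label{eq:main}
    \Cov[\f(X)]=\sum_{k=1}^n(-1)^{k-1}\,
    \E\bigg[\big(\Delta^{-\ell_k}\f_{k-1}(X)\big)^{\otimes2}\,
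    \frac{\Gamma_k(X)}{\Delta^{-\ell_k}h_k(X)}\bigg]+(-1)^nR_n,
  \end{equation}
  with $\Gamma_k$ and $R_n$ given by \eqref{eq:Gamma} and \eqref{eq:R}.
\end{thm}

In \cite{ERS} the existence of the covariance and of $R_n$ is a
hypothesis; here it is part of the conclusion.

\begin{rmk}
  Suppose that every $T_k$ exists. Both $R_n$ and $T_n-R_n=R_{n-1}$
  are non-negative definite. Hence the infinite expansion
  $\Cov[\f(X)]=\sum_{k\ge1}(-1)^{k-1}T_k$ holds if and only if
  $T_n\to0$.
\end{rmk}

\begin{rmk}
  In the continuous case, the wording of Assumption A in \cite{ERS}
  asks only that the closure of $\{p>0\}$ be an interval. Positivity
  of $p$ almost everywhere on that interval is used in Lemma~2.2
  there, and is assumed in the companion paper \cite{ERSfirst}, from
  which the setting is taken. The statement is false without it. Take
  $X$ uniform on $(0,1)\setminus C$, where $C$ is a Cantor set of
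  positive measure, and let $h_1(x)=x$ and
  $f(x)=\mu(C\cap[0,x])$. Then $T_1=R_1=0$, whereas $\Var[f(X)]>0$.
\end{rmk}

\begin{rmk}
  The law of $(X_1,X_2)$ enters the proof only through the identity
  $R_0=\Cov[\f(X)]$. Suppose that $X_1,X_2$ are instead copies of an
  arbitrary $\cS$-valued random variable $Y$, while $X,X_3,X_4,\dots$
  keep the density $p$. Then the right-hand side of \eqref{eq:main},
  from which $p$ cancels, equals $\Cov[\f(Y)]$. In this form the
  expansion covers singular and mixed laws, and supports with gaps.
\end{rmk}

\section{About the kernel and the weights}\label{sec:weights}

\subsection{A product formula}

Start from the tails $A_1(x)=\mathbb{P}[X\le x-a_1]$ and
$B_1(x)=\mathbb{P}[X\ge x+b_1]$, and integrate them repeatedly:
\begin{align*}
  A_{k+1}(x)&=\int_{t\le x-a_{k+1}}A_k(t)\,D_kh_k(t)\dd t,\\
  B_{k+1}(x)&=\int_{t\ge x+b_{k+1}}B_k(t)\,D_kh_k(t)\dd t .
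\end{align*}
The product form of Hoeffding's kernel persists at every order.

\begin{prop}\label{prop:product}
  For all $k\ge1$,
  \begin{align}
    K_k(s,t)&=A_k(s\wedge t)\,B_k(s\vee t)\,D_kh_k(s)\,D_kh_k(t),
    \label{eq:Kprod}\\
    \Gamma_k(x)&=\frac{A_{k+1}(x)B_k(x)+A_k(x)B_{k+1}(x)}{p(x)}.
    \label{eq:Gprod}
  \end{align}
\end{prop}

For continuous targets and equal test functions, an equivalent of
\eqref{eq:Gprod} appears in the Appendix of \cite{ERS}. For discrete
targets and a general test function, \cite[Proposition~3.2]{ERS}
leaves the weights as nested sums with a left and a right
factor. Formula \eqref{eq:Gprod} covers both cases, and the $h_k$ may
differ.

\subsection{Illustrations}

\begin{exm}[Continuous case, one test function]
  If $h_k=h$ for all $k$, repeated integration gives
  \begin{align*}
    (k-1)!\,A_k(x)&=\E\big[(h(x)-h(X))^{k-1}\,\I[X\le x]\big],\\
    (k-1)!\,B_k(x)&=\E\big[(h(X)-h(x))^{k-1}\,\I[X\ge x]\big].
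  \end{align*}
  Then \eqref{eq:Gprod} gives the weights of \cite[Lemma~3.1]{ERS},
  which for $h(x)=x$ are those of \cite{Pa88}.
\end{exm}

\begin{exm}[The distribution function]
  In the continuous case, let every $h_k$ be the distribution function
  $P$ of $X$. Then $A_k=P^k/k!$ and $B_k=(1-P)^k/k!$, so
  \[
    \Gamma_k(x)=\frac{P(x)^k(1-P(x))^k}{k!\,(k+1)!\,p(x)},
  \]
  in agreement with \cite[Lemma~3.5]{ERS}.
\end{exm}

\begin{thebibliography}{99}

\bibitem{APP07} G.~Afendras, N.~Papadatos and V.~Papathanasiou. The
  discrete Mohr and Noll inequality with applications to variance
  bounds. \emph{Sankhy\=a} 69 (2007), 162--189.

\bibitem{BHS23} M.~Bonnefont, E.~Hillion and A.~Saumard. Covariance
  inequalities for convex and log-concave functions. arXiv:2302.05208
  (2023).

\bibitem{C81} H.~Chernoff. A note on an inequality involving the
  normal distribution. \emph{Ann. Probab.} 9 (1981), 533--535.

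\bibitem{ERSfirst} M.~Ernst, G.~Reinert and Y.~Swan. First order
  covariance inequalities via Stein's method. arXiv:1906.08372 (2019).

\bibitem{ERS} M.~Ernst, G.~Reinert and Y.~Swan. On infinite covariance
  expansions. arXiv:1906.08376 (2019). Journal version: On
  Papathanasiou's covariance expansions, \emph{ALEA} 19 (2022),
  1827--1849.

\bibitem{GS21} G.~Germain and Y.~Swan. A note on one-dimensional
  Poincar\'e inequalities by Stein-type integration. arXiv:2112.02638
  (2021).

\bibitem{H40} W.~Hoeffding. Masstabinvariante Korrelationstheorie.
  \emph{Schriften Math. Inst. Univ. Berlin} 5 (1940), 181--233.

\bibitem{HK95} C.~Houdr\'e and A.~Kagan. Variance inequalities for
  functions of Gaussian variables. \emph{J. Theoret. Probab.} 8
  (1995), 23--30.

\bibitem{K85} C.~A.~J.~Klaassen. On an inequality of Chernoff.
  \emph{Ann. Probab.} 13 (1985), 966--974.

\bibitem{Le95} M.~Ledoux. L'alg\`ebre de Lie des gradients it\'er\'es
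  d'un g\'en\'erateur markovien: d\'eveloppements de moyennes et
  entropies. \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 435--460.

\bibitem{MN52} E.~Mohr and W.~Noll. Eine Bemerkung zur Schwarzschen
  Ungleichheit. \emph{Math. Nachr.} 7 (1952), 55--59.

\bibitem{Pa88} V.~Papathanasiou. Variance bounds by a generalization
  of the Cauchy--Schwarz inequality. \emph{Statist. Probab. Lett.} 7
  (1988), 29--33.

\bibitem{S18} A.~Saumard. Weighted Poincar\'e inequalities,
  concentration inequalities and tail bounds related to Stein kernels
  in dimension one. arXiv:1804.03926 (2018).

\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lma:kernel}]
  The factor $M_{k-1}$ vanishes unless $X_{2k-1}<X_{2k}$, and on that
  event \eqref{eq:ftc} gives
  \begin{equation}\label{eq:w}
    \int w_k=h_k(X_{2k})-h_k(X_{2k-1}),\qquad
    \int\f_kw_k=\f_{k-1}(X_{2k})-\f_{k-1}(X_{2k-1}).
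  \end{equation}
  By the first identity and Tonelli's theorem,
  $\int K_k(s,t)\dd t=p(s)\,\Gamma_k(s)\,D_kh_k(s)$. Integrating this
  against $\f_k(s)^{\otimes2}$ gives \eqref{eq:one}. In particular, by
  symmetry,
  \[
    \iint\big(|\f_k(s)|^2+|\f_k(t)|^2\big)K_k(s,t)\dd s\dd t
    =2\operatorname{tr}T_k<\infty .
  \]
  Since $M_{k-1}$ and $w_k$ are non-negative, this bound makes all the
  integrals below absolutely convergent and justifies Fubini's
  theorem.

  The second identity in \eqref{eq:w} gives \eqref{eq:two}:
  \[
    \iint\f_k(s)\f_k(t)^\top K_k(s,t)\dd s\dd t
    =\E\bigg[M_{k-1}\Big(\int\f_kw_k\Big)^{\otimes2}\bigg]=R_{k-1}.
  \]

  Finally, by \eqref{eq:M},
  \[
    M_k=M_{k-1}\,\frac{w_k(X_{2k+1})\,w_k(X_{2k+2})}
    {p(X_{2k+1})\,p(X_{2k+2})}\,\I[X_{2k+1}<X_{2k+2}].
  \]
  Indeed, both sides vanish unless
  $X_{2k-1}+a_k\le X_{2k+1}<X_{2k+2}\le X_{2k}-b_k$, and on that event
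  they agree factor by factor. Insert this into \eqref{eq:R} and
  integrate over $X_{2k+1}=s$ and $X_{2k+2}=t$. The densities cancel,
  leaving
  \[
    R_k=\iint_{s<t}\big(\f_k(t)-\f_k(s)\big)^{\otimes2}K_k(s,t)\dd s\dd t .
  \]
  The integrand is symmetric and vanishes for $s=t$, so this is
  \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Expand the square in \eqref{eq:three}. By \eqref{eq:one},
  \eqref{eq:two} and the symmetry of $K_k$, we get $R_k=T_k-R_{k-1}$
  for $1\le k\le n$. Therefore
  \[
    \sum_{k=1}^n(-1)^{k-1}T_k=R_0-(-1)^nR_n .
  \]
  By symmetry, $R_0=\frac12\E[(\f(X_2)-\f(X_1))^{\otimes2}]$. Since
  $R_0$ exists, $\E|\f(X)-\f(u)|^2<\infty$ for some $u$, so $\f(X)$ is
  square integrable. Independence then gives
  $R_0=\Cov[\f(X)]$. Lastly, $R_n$ is non-negative definite because
  $M_n\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
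  We claim that
  \begin{equation}\label{eq:split}
    \E\big[M_{k-1}\,\chi_k(X_{2k-1},s,X_{2k})\,\chi_k(X_{2k-1},t,X_{2k})\big]
    =A_k(s\wedge t)\,B_k(s\vee t).
  \end{equation}
  The product of the two factors $\chi_k$ is
  $\I[X_{2k-1}\le (s\wedge t)-a_k]\,\I[X_{2k}\ge (s\vee t)+b_k]$. When
  it is non-zero, $X_{2k-1}<X_{2k}$ almost surely, so the leading
  indicator of $M_{k-1}$ can be dropped. What remains is a function of
  the odd-indexed variables times a function of the even-indexed ones,
  and the expectation factorizes. Integrating the first factor over
  $X_1,X_3,\dots,X_{2k-1}$, in this order, reproduces the recursion
  for $A_k(s\wedge t)$. The second factor gives $B_k(s\vee t)$ in the
  same way. This proves \eqref{eq:split}, and hence \eqref{eq:Kprod}.

  Now set $s=x$ in \eqref{eq:split} and integrate against
  $D_kh_k(t)\dd t$. By \eqref{eq:w} and \eqref{eq:Gamma},
  \[
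    p(x)\,\Gamma_k(x)=\int A_k(x\wedge t)\,B_k(x\vee t)\,D_kh_k(t)\dd t .
  \]
  The sets $\{t\le x-a_{k+1}\}$ and $\{t\ge x+b_{k+1}\}$ partition
  $\cS$ up to a $\mu$-null set. They contribute $A_{k+1}(x)B_k(x)$ and
  $A_k(x)B_{k+1}(x)$ respectively, which proves \eqref{eq:Gprod}.
\end{proof}

\end{document}
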